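# One loop and one dilation: a short proof of the Ng–Tang–Tsai theorems on the Fridman function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Tang and Tsai compared the Fridman function of a quotient $D/\Gamma$ with its injectivity radius function, bounded it by the displacement of $\Gamma$, and computed it for hyperbolic Riemann surfaces. We deduce all three theorems from one short lemma, proved from the definition of the Kobayashi distance. The upper bound comes from a single loop, and the extremal map is a dilation followed by the covering map. The Kobayashi bound then needs neither convexity nor completeness, and the formula holds for ball quotients of every dimension. We also give a short proof of their theorem on boundary behaviour.

## 1. Introduction

Let $X$ be a connected complex manifold of dimension $n$. Let $d_X$ be its Kobayashi ($d=k$) or Carathéodory ($d=c$) pseudodistance, with open balls $B^d_X(z,r)$. We call $X$ *$d$-hyperbolic* if $d_X$ is a distance. The Poincaré distance $\rho$ on the unit disc $\mathbb D$ is normalised by $\rho(0,t)=2\tanh^{-1}|t|$, and $\mathbb B^n$ is the unit ball of $\mathbb C^n$.

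The *Fridman function* [F, NV] and the *injectivity radius function* are

$$H^d_X(z)=\sup\{\tanh (r/2): B^d_X(z,r)\subset f(\mathbb B^n)\text{ for some injective holomorphic } f:\mathbb B^n\to X\},$$

$$\iota^d_X(z)=\sup\{\tanh (r/2): B^d_X(z,r)\text{ is simply connected}\},$$

with $\sup\emptyset=0$.

### Known results

In (A2)–(A4) below, $D\subset\mathbb C^n$ is a domain and $\Gamma$ is a torsion-free discrete group of isometries of $D$. The quotient $X=D/\Gamma$ carries the complex structure induced from $D$, and $w\in D$ lies over $z\in X$.

**Theorem A** (Ng, Tang and Tsai [NTT, Theorems 1.1, 1.4 and 1.6]).

- **(A1)** If $X$ is a $d$-hyperbolic Riemann surface, then $H^d_X\ge\iota^d_X$. For $d=k$ equality holds.
- **(A2)** If $D$ is $k$-hyperbolic and its Kobayashi balls are simply connected, then $H^k_X\le\iota^k_X$.
- **(A3)** If $D$ is convex and contains no complex line, then for $d=k$ and $d=c$,
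$$H^d_X(z)\le\min_{\gamma\in\Gamma\setminus\{\mathrm{id}\}}\tanh\frac{d_D(w,\gamma w)}4 .$$
- **(A4)** If $D$ is the disc or the upper half-plane and $d=k$, then equality holds in (A3).

By [NTT, Remark 1.5], the case $d=k$ of (A3) also holds for complete hyperbolic domains. Kumar and Pant [KP] later used (A1) to prove $H^c=\iota^c$ on the disc minus a removable set. Borah, Krantz, Mahajan and Verma [BKMV, §5] relate a quasiconformal analogue of $H$ to the injectivity radius of surfaces. I know of no earlier proof of Theorem A simpler than the original one.

### What is new

The main contribution is a shorter proof of Theorem A. It goes through the following stronger statement.

**Theorem 1.** Let $D$ be any connected complex manifold, and let $\Gamma$ be a group of biholomorphisms acting freely and properly discontinuously on $D$. Let $q:D\to X=D/\Gamma$ be the covering map. Fix $w\in D$ and put

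$$z=q(w),\qquad \delta=\inf_{\gamma\in\Gamma\setminus\{\mathrm{id}\}}k_D(w,\gamma w),\qquad \tau=\tanh(\delta/4),$$

where $\delta=\infty$ and $\tau=1$ if $\Gamma$ is trivial.

1. We always have $H^k_X(z)\le\tau$ and $\iota^k_X(z)\le\tau$.
2. If the Kobayashi balls of $D$ centred at $w$ are simply connected, then $\iota^k_X(z)=\tau$.
3. If $D=\mathbb B^n$, then $H^k_X(z)=\iota^k_X(z)=\tau$. When $w=0$, the map $f(\zeta)=q(\tau\zeta)$ is extremal.

Part 1 removes convexity and completeness from the Kobayashi case of (A3). Part 2 shows that (A2) is an instance of that same bound. Part 3 extends (A4) to every dimension. In particular, all ball quotients have the property $H^k\equiv\iota^k$ asked about in [NTT, Question 2].

The idea of working on the cover comes from [NTT], as does the triangle inequality in part (b) of the lemma below. Lifting chains is Kobayashi's argument [K, Theorem 3.2.8], and we reproduce it. The lemma is modelled on a classical fact: in a complete manifold of nonpositive curvature, the injectivity radius at a point is half the length of the shortest noncontractible loop through it.

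## 2. Proof of Theorem 1

Write $B_M=B^k_M$. A *chain* in $M$ from $x$ to $y$ consists of finitely many holomorphic maps $\varphi_j:\mathbb D\to M$ and numbers $t_j\in[0,1)$ such that the arcs $\varphi_j|_{[0,t_j]}$, taken in order, form a path from $x$ to $y$. This path is the *track* of the chain, and $\sum\rho(0,t_j)$ is its *length*. By definition, $k_M(x,y)$ is the infimum of these lengths.

Since $\rho$ is additive along $[0,1)$, cutting a chain of length $L$ at a point $u$ of its track gives

$$k_M(x,u)+k_M(u,y)\le L. \tag{1}$$

We use the basic properties of $k$. It is continuous, holomorphic maps do not increase it, and $B_{\mathbb B^n}(0,r)=\tanh(r/2)\,\mathbb B^n$ by the Schwarz lemma. From topology we use two facts about a covering: a map of $\mathbb D$ lifts with any prescribed base point, and a contractible loop lifts to a loop.

**Lemma.** In the setting of Theorem 1, let $r>0$.

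- **(a)** If $2r>\delta$, then $B_X(z,r)$ contains a loop that is not contractible in $X$.
- **(b)** If $2r\le\delta$, then $q$ maps $B_D(w,r)$ biholomorphically onto $B_X(z,r)$.

*Proof.* (a) Take a chain of length less than $2r$ from $w$ to some $\gamma w\ne w$. It projects to a chain of the same length from $z$ to $z$. By (1), each point $u$ of the projected track satisfies $2k_X(z,u)<2r$. This track is therefore a loop in $B_X(z,r)$. It is not contractible in $X$, because its lift runs from $w$ to $\gamma w$.

(b) Chains starting at $w$ project to chains starting at $z$. Chains starting at $z$ lift, one disc at a time, to chains starting at $w$. Both operations preserve length, so $q(B_D(w,r))=B_X(z,r)$. If $u$ and $\gamma u$ both lie in $B_D(w,r)$, then

$$k_D(w,\gamma w)\le k_D(w,\gamma u)+k_D(\gamma u,\gamma w)<2r\le\delta,$$

so $\gamma=\mathrm{id}$. Thus the local biholomorphism $q$ is injective on $B_D(w,r)$. ∎

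*Proof of Theorem 1.* If $\Gamma$ is trivial, the theorem is immediate. So assume $\delta<\infty$.

1. Every ball admitted in the definition of $H^k_X(z)$ or $\iota^k_X(z)$ lies in a simply connected subset of $X$, namely $f(\mathbb B^n)$ or the ball itself. By (a), its radius is at most $\delta/2$.

2. By part 1 we may assume $\delta>0$. Then $B_X(z,\delta/2)$ is simply connected by (b), so $\iota^k_X(z)\ge\tau$.

3. Move $w$ to $0$ by an automorphism of $\mathbb B^n$. The orbit of $0$ is discrete, so $\delta>0$. Since $B_D(0,\delta/2)=\tau\mathbb B^n$, part (b) says that $f(\zeta)=q(\tau\zeta)$ maps $\mathbb B^n$ biholomorphically onto $B_X(z,\delta/2)$. Hence both $H^k_X(z)$ and $\iota^k_X(z)$ are at least $\tau$, and part 1 gives equality. ∎

## 3. Theorem A

The quotients in Theorem A fall under Theorem 1. As in [NTT], the quotient map is a holomorphic covering, which is what gives $X$ its complex structure. Recall that a discrete group of isometries of a connected locally compact metric space acts properly discontinuously [DW]. Its stabilisers are then finite, so a torsion-free one acts freely.

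**(A4)** is part 3 of Theorem 1 with $n=1$. The infimum $\delta$ is attained because the orbit of $w$ is closed and discrete in the disc.

**(A2)** follows from parts 1 and 2, which give $H^k_X(z)\le\tau=\iota^k_X(z)$.

**(A3)** for $d=k$ is part 1. For $d=c$, the inequality $c_X\le k_X$ gives $H^c_X\le H^k_X$. The right side of (A3) is the same for both distances by Lempert's theorem: $c_D=k_D$ on every convex domain (see [L] and [JP, Chapter 11]).

**(A1)** A simply connected $d$-ball in $X$ is not biholomorphic to the plane or the sphere, since $d_X$ would then vanish on it. By the uniformization theorem it is a biholomorphic image of $\mathbb D$, so $H^d_X\ge\iota^d_X$. For $d=k$, uniformization also gives $X=\mathbb D/\Gamma$, and equality is part 3. ∎

### Comparison with the original proof

In [NTT], (A2), (A3) and (A4) each have their own lifting argument, and the proof of (A4) also invokes the other three statements. Here each is read off from the same lemma.

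| Step | In [NTT] | Here |
|---|---|---|
| Upper bound (A3), $d=k$ | Uses completeness of convex domains, Hopf–Rinow, path-connectedness of balls and a nearest orbit point. It then builds two paths from a geodesic midpoint and its translate. | Any chain of length $<2r$, and (1) |
| Lower bound in (A4) | Proves by path lifting that the ball is simply connected, then applies uniformization through (A1). | The map $\zeta\mapsto q(\tau\zeta)$ |
| Comparison (A2) | A separate homotopy-lifting argument | $H\le\tau=\iota$ |

The saving comes from two changes. Estimating the whole loop in $X$ makes a midpoint in $D$ unnecessary, so geodesics and completeness are not needed. Writing down the extremal map makes uniformization unnecessary in (A4), which is why the formula holds in every dimension.

Theorem 1, (A2) and (A4) use neither Lempert's theorem nor uniformization. Lempert's theorem serves only to restate (A3) in terms of $c_D$, and uniformization enters only in (A1). The original proof uses both for these purposes as well.

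## 4. Boundary behaviour

This section is not needed for Theorem A. Ng, Tang and Tsai also found the boundary limits of $H^k_X$ on surfaces of *regular type*, whose boundary components are isolated and are points or Jordan curves [NTT, Theorem 1.7]. Their proof uses the boundary extension of the universal covering map and the displacement formulas for parabolic and hyperbolic elements.

The proof below needs neither, and it drops the Jordan curve hypothesis. Its second case is a localization argument, a familiar device for these invariants (compare [NV]). For finitely connected planar domains without punctures, the limit also follows from [DGZ, Theorem 5.2].

**Theorem 2.** Let $X$ be a $k$-hyperbolic domain in a Riemann surface $R$. Let $p\in\partial X$, and let $\sigma$ be the component of $\partial X$ containing $p$. Suppose some neighbourhood of $p$ meets $\partial X$ only in $\sigma$. Then, as $z\to p$,

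$$H^k_X(z)\to0\ \text{ if }\sigma=\{p\},\qquad H^k_X(z)\to1\ \text{ otherwise}.$$

*Proof.* Take a coordinate disc $U$ centred at $p$, relatively compact in a larger chart, with $U\cap\partial X\subset\sigma$. Identify $(U,p)$ with $(\mathbb D,0)$.

*Case $\sigma=\{p\}$.* The connected set $U^*=U\setminus\{p\}$ meets $X$ and misses $\partial X$, so $U^*\subset X$.

We claim that no circle $|\zeta|=t$ is contractible in $X$. Otherwise the inclusion $U^*\to X$ would lift through the universal covering $q:\mathbb D\to X$ to a holomorphic map $F:U^*\to\mathbb D$. The singularity of $F$ is removable, and $F(p)\in\mathbb D$ by the maximum principle. This gives $p=q(F(p))\in X$, a contradiction.

The Poincaré metric of $U^*$ is $|d\zeta|/(|\zeta|\log(1/|\zeta|))$. In this metric the circle $|\zeta|=|z|$ has length $L=2\pi/\log(1/|z|)$, so it lies in $B_X(z,L)$. Therefore $H^k_X(z)\le\tanh(L/2)\to0$.

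*Case $\sigma\ne\{p\}$.* Pick distinct points $a,b\in\sigma\setminus\{p\}$, and shrink $U$ so that $a,b\notin\overline U$. A Riemann surface with three points removed is hyperbolic. Hence $Y=R\setminus\{p,a,b\}$ is covered by $\mathbb D$, and its Kobayashi balls are relatively compact. Since $\partial U$ is compact in $Y$,

$$r(z):=k_Y(z,\partial U)\to\infty\qquad\text{as }z\to p.$$

Let $z\in U\cap X$. The ball $B_X(z,r(z))$ is path-connected by (1). It misses $\partial U$ because $k_Y\le k_X$ on $X\subset Y$. So it lies in one component $V$ of $U\cap X$.

We show that $V$ is simply connected. Let $J\subset V$ be a Jordan curve, with inside $\Delta\subset U$. The connected set $\sigma$ misses $J$ and contains $a\notin\Delta$, so it misses $\Delta$. Thus the connected set $\Delta\cup J$ misses $\partial X$ and meets $V$, and therefore lies in $V$.

By the Riemann mapping theorem, $V$ is a biholomorphic image of $\mathbb D$. Therefore $H^k_X(z)\ge\tanh(r(z)/2)\to1$. ∎

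For planar $X$, the squeezing function $S_X$ satisfies $0\le S_X\le H^c_X\le H^k_X$ [NV]. So $S_X$ and $H^c_X$ also tend to $0$ at a puncture, which is the remaining assertion of [NTT, Theorem 1.7].
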